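\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\str}{\operatorname{str}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{L\"uscher's Formula with a Double Pole:\\
Two-Pion States in Quenched and Partially Quenched QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When valence and sea quarks differ, flavor-neutral meson propagators have a double pole. At one loop in Chiral Perturbation Theory (ChPT), this leads to an $I=0$ two-pion ``energy shift'' which does not vanish in infinite volume. Here I derive the finite-volume two-meson correlation function to all orders. L\"uscher's formula holds with the squared relative momentum replaced by a flavor matrix, and it splits into two quantization conditions of the usual type and one new one. In the quenched theory the new levels are complex. The lowest pair approaches threshold as $(4\pi^2/mL^2)(0.031\pm0.246i)$, with a coefficient independent of the couplings. The leading enhanced finite-volume terms of all loop orders sum to a closed expression which stays finite as $L\to\infty$. I also treat partially quenched theories, including the channel for which L\"uscher's method is known to fail at equal valence and sea masses.
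\end{abstract}

\section{Introduction}

Lattice QCD obtains scattering amplitudes from the energies of two-particle states in a periodic box of size $L$. For two pions of mass $m$ at rest, L\"uscher (1986) showed that
\begin{equation}
\Delta E=E-2m=-\frac{4\pi a_0}{mL^3}+O(L^{-4}), \label{luscher}
\end{equation}
with $a_0$ the scattering length. His analysis concerns a unitary theory. Unitarity is lost if the sea quarks are omitted (the quenched approximation), if their mass differs from that of the valence quarks (partial quenching), or if they are discretized differently (mixed actions). In each case the flavor-neutral propagator acquires a double pole, the ``hairpin,'' whose strength is measured by a parameter $\delta$.

Sharpe et al.\ (1992) noticed that the quenched $I=0$ correlation function does not exponentiate. Bernard and Golterman (1996) calculated it to one loop in quenched ChPT (QChPT). Reading off $\Delta E$ from the term linear in the time $t$, they found ``enhanced'' contributions of order $\delta^2L^0$ and $\delta/L^2$. In his review, Golterman (1997) concluded from this that QChPT fails at large $L$, and that the quenched theory has a divergent infinite-volume limit.

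The same one-loop effects were later found in two-pion matrix elements and in the partially quenched theory (Lin et al.\ (2003, 2004)), and with mixed actions (Golterman et al.\ (2005)). Draper and Sharpe (2021) showed, again at one loop, that L\"uscher's method fails in one partially quenched channel even without a double pole.

Less is known beyond one loop. L\"uscher's formula survives for $I=2$, where no hairpin occurs in the $s$-channel (Chen et al.\ (2006)). Bardeen et al.\ (2002) summed a chain of $\eta'\pi$ bubbles with lowest-order vertices in order to fit the isovector scalar propagator. Valois et al.\ (2026) have proposed a quantization condition for rooted staggered quarks, but leave open how hairpin propagators are to be put on shell. I know of no all-orders result for a channel with hairpins in the intermediate state.

In this paper I derive one. Sections 2 and 3 lead to the quantization condition, (\ref{qc}). In Sect.~4, I solve it at large $L$ and sum the enhanced terms, with the results (\ref{levels}) and (\ref{main}). The divergence with $L$ turns out to be a property of fixed-order perturbation theory only. Section 5 deals with partial quenching.

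``To all orders'' has the meaning customary for L\"uscher's formula. The two-particle irreducible kernels may be taken to any order of the effective theory, their iteration in the $s$-channel is summed exactly, and terms which vanish faster than any power of $1/L$ are dropped. Nothing is claimed about the convergence of the chiral expansion of the kernels. I take degenerate valence quarks, zero total momentum and an infinite time extent.

\section{The Quenched $\eta'$ and Two-Meson Loops}

With $n_v$ valence quarks and as many ghost quarks (Morel (1987)), the mesons form a graded matrix $\Phi$, with $\Sigma=\exp(2i\Phi/f)$ and $f\approx132$~MeV (Bernard and Golterman (1992)). The flavor factor of any diagram is a product of supertraces over its external legs, and each closed index loop gives $N\equiv\str1=0$. One may equally well work with $N$ ordinary flavors and set $N=0$ at the end (Damgaard and Splittorff (2000)).

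Define a linear map $J$ on flavor matrices by
\begin{equation}
J\Phi=1\,\str\Phi\;,\qquad J^2=NJ=0\;.
\end{equation}
The full inverse propagator has the form $\Pi_0(p^2)+\Pi_1(p^2)J$, so the propagator is exactly $1/\Pi_0-\Pi_1J/\Pi_0^2$. Near the pion pole this can be written as
\begin{equation}
G(p)=\frac{Z(1-\alpha J)}{p^2+M^2}+\mbox{regular}\;,\qquad M^2=m^2+RJ\;, \label{prop}
\end{equation}
which defines $Z$, $\alpha$ and $R$. For a three-flavor $\eta'$ vertex $\mu^2+\alpha_0p^2$, the tree-level values are $R=(\mu^2-\alpha_0m^2)/3$ and $\alpha=\alpha_0/3$. The expansion parameters of QChPT are
\begin{equation}
\delta=\frac{R}{8\pi^2f^2}\;,\qquad \epsilon=\frac{m^2}{16\pi^2f^2}\;.
\end{equation}
We remove the numerator in (\ref{prop}) by absorbing $Z^{1/2}(1-\alpha J/2)$ into the field. The hairpin is then just a mass term, with a mass matrix that cannot be diagonalized. (The link between double poles and such matrices is well known; see Bernard and Golterman (2013) for the present context.)

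Now let $C(E)=\int dt\,e^{Et}C(t)$ be the correlation function of two scalar two-meson operators, with the vacuum contribution subtracted. It is continued from imaginary $E$ to a complex neighborhood of $2m\le E<3m$. It is a sum of chains in which two-particle irreducible kernels are joined by pairs of full propagators.

In this energy range the kernels and self-energies are regular, and may be replaced by their infinite-volume values (L\"uscher (1986), Kim et al.\ (2005)). This is a statement about single diagrams, and depends only on the position of the propagator poles. The signs of the residues play no role, and a diagram with hairpins is a mass derivative of an ordinary one. Power-like volume dependence can therefore only come from the loops joining the kernels, and only from the pole parts of both propagators.

For such a loop with squared masses $u_1$ and $u_2$, and regular scalar functions $g$ and $h$ at its ends, the standard result is (see also Hansen and Sharpe (2012))
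\begin{equation}
\frac{1}{2L^3}\sum_{\vec k}\int\frac{dk_4}{2\pi}\,
\frac{g(k)\,h(k)}{(k^2+u_1)((P-k)^2+u_2)}
=I[g,h]+\frac{\bar g\,S(q_{12}^2)\,\bar h}{16\pi E}\;, \label{loop}
\end{equation}
where $P=(\vec0,iE)$ and
\begin{equation}
q_{12}^2=\frac{E^2}{4}-\frac{u_1+u_2}{2}+\frac{(u_1-u_2)^2}{4E^2}\;.
\end{equation}
Here $I$ is the infinite-volume principal-value integral, continued analytically below threshold. The vectors $\bar g$ and $\bar h$ are the coefficients of the on-shell values of $g$ and $h$ in an expansion in harmonic polynomials of $\vec k$. The matrix $S$ acts on these coefficients, and its $s$-wave element is
\begin{equation}
S(q^2)=\lim_{\Lambda\to\infty}\Bigg(\frac{4\pi}{L^3}\sum_{|\vec k|<\Lambda}\frac{1}{\vec k^2-q^2}-\frac{2\Lambda}{\pi}\Bigg). \label{S}
\end{equation}

We will need to differentiate (\ref{loop}) with respect to the masses, so let me recall how it is obtained. The $k_4$ integral has a single singular term, the on-shell value of $gh$ divided by $2E(\vec k^2-q_{12}^2)$. One subtracts this term, multiplied by a gaussian which equals one on shell. The remainder is smooth in $\vec k$ and analytic in $u_1$ and $u_2$ near $m^2$. Its sum thus equals its integral up to terms which fall faster than any power of $1/L$, uniformly in complex $u_i$. By Cauchy's estimate, the same is true of its $u_i$ derivatives.

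Let $J_1$ and $J_2$ denote $J$ acting on the first and second line of the loop, and let $M_i^2=m^2+RJ_i$. For any analytic function $F$,
\begin{equation}
F(M_1^2,M_2^2)=(1+RJ_1\partial_{u_1})(1+RJ_2\partial_{u_2})F(u_1,u_2)\Big|_{u_1=u_2=m^2}\;. \label{subst}
\end{equation}
Applied to the left-hand side of (\ref{loop}), this operation produces the quenched loop. Since the $J_i$ commute and $J_i^2=0$, it takes a product of functions into the product of the corresponding matrices.

Write the two adjacent kernels as $\sum_aT_ag_a(k)$ and $\sum_bh_b(k)T'_b$, with constant flavor tensors $T_a$ and $T'_b$. The volume-dependent part of the loop is then $1/(16\pi E)$ times
\begin{equation}
\Big(\sum_aT_a\,\bar g_a(M_1^2,M_2^2)\Big)\;S(Q^2)\;\Big(\sum_b\bar h_b(M_1^2,M_2^2)\,T'_b\Big), \label{factor}
\end{equation}
where
\begin{equation}
Q^2=q^2-\frac R2(J_1+J_2)-\frac{R^2}{2E^2}J_1J_2\;,\qquad q^2=\frac{E^2}{4}-m^2\;. \label{Q}
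\end{equation}
A double pole probes off-shell derivatives of the kernels, and one might have feared that this spoils the factorization of the loop. Equation (\ref{factor}) shows that it does not: each kernel is simply evaluated on the matrix mass shell $-p_i^2=M_i^2$.

The rest is as in the unitary case. We split every loop in a chain into its two parts, and first sum all factors $I$ between consecutive factors $S(Q^2)$. This gives an on-shell $K$-matrix, which I write as $16\pi E\,K$, and similar factors $A$ and $B$ at the ends. The remaining series is geometric:
\begin{equation}
C(E)=C_\infty(E)+A\,\Gamma\,B\;,\qquad \Gamma=\cS(1-K\cS)^{-1}\;,\qquad \cS=S(Q^2)\;. \label{master}
\end{equation}
The quantities $C_\infty$, $A$, $B$ and $K$ do not depend on $L$ and are analytic at threshold, and $K$ is real for real $E$. For one unitary channel, $qK$ is the tangent of the phase shift, so that $K(2m)=a_0$. The Taylor series of $S(Q^2)$ terminates:
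\begin{equation}
\cS=S-\frac R2S'\,(J_1+J_2)+R^2S_2\,J_1J_2\;,\qquad S_2=\frac{S''}{4}-\frac{S'}{2E^2}\;, \label{cS}
\end{equation}
with primes denoting derivatives with respect to $q^2$.

Equation (\ref{master}) holds with all partial waves included. From now on I make the usual restriction to the $s$-wave. For cubically invariant operators the next wave has $\ell=4$, and I will return to it in Sect.~4.

\section{The Quantization Condition}

We now have to invert $1-K\cS$ in flavor space. Two mesons in an $s$-wave form a symmetric tensor, and such tensors are spanned by those of the form $\Phi\otimes\Phi$. Scalar products and transposes will refer to the bilinear form $\str(\Psi\Phi)$ on each meson. Define the quark exchange $X$, which obeys $X^2=1$, and two contractions by
\begin{equation}
\langle\Psi\otimes\Psi|X|\Phi\otimes\Phi\rangle=\str(\Psi\Phi\Psi\Phi)\;,\quad
c_1(\Phi\otimes\Phi)=\Phi^2\;,\quad c_2(\Phi\otimes\Phi)=\Phi\str\Phi\;.
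\end{equation}
We combine $c_1$ and $c_2$ into a column $c$. Following the index lines, one finds
\begin{equation}
cX=\sigma c\;,\qquad cc^T=\sigma+\tfrac12(N+J)\;,\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}, \label{algebra}
\end{equation}
\begin{equation}
J_1+J_2=2c_2^Tc_2\;,\qquad J_1J_2=c_2^TJc_2\;. \label{Jc}
\end{equation}
For instance, the two contractions of $\str(Y'\Phi^2)$ with $\str(Y\Phi^2)$ give $N\str(Y'Y)$ and $\str Y'\str Y$, and their average is $\langle Y'|c_1c_1^T|Y\rangle$. These are relations in the so-called walled Brauer algebra.

There are ten products of supertraces which contain $\Psi$ twice and $\Phi$ twice: $(\str\Psi\Phi)^2$, $\str(\Psi\Phi\Psi\Phi)$, and the matrix elements of $c_a^Tc_b$ and $c_a^TJc_b$. Hence, to all orders,
\begin{equation}
K=K_D+K_XX+c^T(U+VJ)c\;. \label{K}
\end{equation}
The $2\times2$ matrices $U(E)$ and $V(E)$ are symmetric, because the four-point function is symmetric under exchange of the incoming and outgoing pairs.

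For $N=0$, the matrix $cc^T$ has the inverse $\sigma-J/2$. The flavor space therefore splits into three parts, with projectors
\begin{equation}
P_0=c^T(\sigma-J/2)c\;,\qquad P_\pm=\tfrac12(1\pm X)(1-P_0)\;. \label{proj}
\end{equation}
Since $cP_\pm=0$, on the last two parts $K$ reduces to the numbers $K_\pm=K_D\pm K_X$, and $\cS$ reduces to $S$.

On the first part, any operator $O$ of the form (\ref{K}) is represented by the $2\times2$ matrix $\hat O$ defined by $Oc^T=c^T\hat O$. The entries of $\hat O$ are linear in $J$, so they commute, and products of operators go into products of matrices. Equations (\ref{cS})--(\ref{K}) give
\begin{equation}
\hat K=\begin{pmatrix}b&r\\ w&b\end{pmatrix}+J\hat K_1\;,\qquad
\hat\cS=\begin{pmatrix}S&0\\ -RS'+R^2S_2J&\;S-\frac12RS'J\end{pmatrix}, \label{hats}
\end{equation}
where $b=K_D+U_{12}$, $r=K_X+U_{11}$, $w=K_X+U_{22}$ and $\hat K_1=V\sigma+U/2$. Cramer's rule now yields
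\begin{equation}
\Gamma=\sum_\pm\frac{S\,P_\pm}{1-K_\pm S}+c^T\hat\Gamma\,(\sigma-J/2)\,c\;,\qquad
\hat\Gamma=\big(\hat\cS-\det\hat\cS\;\mathrm{adj}\,\hat K\big)\left(\frac1D-\frac{D_1J}{D^2}\right), \label{Gamma}
\end{equation}
where adj is the adjugate matrix, and $D+D_1J=\det(1-\hat K\hat\cS)$. Evaluating this determinant at $J=0$, we find that the energy levels are the solutions of
\begin{equation}
\boxed{\;K_+S=1\;,\qquad K_-S=1\;,\qquad D\equiv(1-bS)^2+r\,(RS'-wS^2)=0\;.\;} \label{qc}
\end{equation}

Let us evaluate the coefficients at tree level. The derivative part of the four-meson vertex is proportional to $\str\,[\Phi,\partial_\mu\Phi]^2$, and vanishes if any leg is the unit matrix. The mass part does not depend on the momenta. The substitution (\ref{subst}) therefore has no effect on the vertex.

For $\alpha=0$, the vertex is then the familiar sum over six cyclic orderings of $\str(\Phi_a\Phi_b\Phi_c\Phi_d)\,(2m^2+(p_a+p_c)^2)/f^2$, which gives
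\begin{equation}
K=\frac{(2m^2-E^2)X+E^2c_1^Tc_1}{8\pi Ef^2}\;. \label{Ktree}
\end{equation}
For $\alpha\ne0$, the rescaling of the field multiplies the $J$-independent part of $\hat K$ on both sides by $\left(\begin{smallmatrix}1&0\\-\alpha&1\end{smallmatrix}\right)$. Thus
\begin{equation}
K_\pm=\mp\frac{E^2-2m^2}{8\pi Ef^2}\;,\qquad r=\frac{m^2}{4\pi Ef^2}\;,\qquad b=-\alpha r\;,\qquad w=K_++\alpha^2r\;. \label{tree}
\end{equation}

Several things can be read off from (\ref{Gamma}) and (\ref{qc}).
\begin{itemize}
\item The first two conditions are L\"uscher's. An $I=2$ state is annihilated by $c$ and has $X=1$, so it sees only the first, in agreement with Chen et al.\ (2006).

\item The function $S_2$ does not occur in $D$. The loop with a hairpin on both lines, which is the source of the $\delta^2L^0$ term, affects residues and shifts no level.

\item The term $D_1J/D^2$ gives double poles in $E$ when both operators have a flavor-singlet part, as they do for $I=0$. A simple zero $E_j$ of $D$ then contributes $(A_j+B_jt)\,e^{-E_jt}$ to $C(t)$. This is the mechanism by which $N\to0$ limits produce logarithms in conformal field theory (Cardy (2013)).

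\item For real $E$ we have $S'>0$. If $rR>0$ and $rw\le0$, then $D>0$, and so {\em none of the new levels is real}, whatever the value of $L$. With (\ref{tree}) and $R>0$, this applies for all $E^2\ge2m^2(1+\alpha^2)$.

\item If one keeps only the tree-level $r$, then $D=1+rRS'$. This is the singular part of the denominator in the bubble sum of Bardeen et al.\ (2002), whose $f$ is smaller by $\sqrt2$. Their sum is the closest precursor of (\ref{qc}).
\end{itemize}

\section{Pion Scattering in a Large Volume}

Consider two pions in the $I=0$ state $\chi=\sum_a\tau^a\otimes\tau^a/\sqrt{12}$, with $\tau^a$ the Pauli matrices. We have $J_i\chi=0$, $c_2\chi=0$ and $c_1\chi=Y\equiv\frac{\sqrt3}{2}\,\mathrm{diag}(1,1,0,\dots)$, so that
\begin{equation}
\str Y^2=\tfrac32\;,\qquad(\str Y)^2=3\;,\qquad\langle\chi|X|\chi\rangle=-\tfrac12\;.
\end{equation}
It follows that $\langle\chi|P_0|\chi\rangle=-\frac32$ and $\langle\chi|XP_0|\chi\rangle=\frac32$, and hence
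\begin{equation}
\langle\chi|P_+|\chi\rangle=\tfrac14\;,\qquad\langle\chi|P_-|\chi\rangle=\tfrac94\;. \label{weights}
\end{equation}
All three families of levels are thus present in this channel.

Bernard and Golterman (1996) projected each pion onto zero momentum. For such operators, only the term $\vec k=0$ is kept in the first and last loop of each chain. These loops contain no hairpins, and their $k_4$ integrals give the on-shell kernel times $-1/(4mq^2)$, plus a regular function. Up to regular terms, (\ref{master}) becomes
\begin{equation}
C(E)=\frac{L^6}{4m}\left(-\frac1{q^2}+\frac{4\pi T}{L^3q^4}\right),\qquad
T=\langle\chi|K|\chi\rangle+O(q^2)+\langle\psi|\Gamma|\psi\rangle\;, \label{wall}
\end{equation}
where $\psi=(K+O(q^2))\chi$. The $O(q^2)$ terms are analytic and independent of $L$.

It is convenient to use the variable $z=(qL/2\pi)^2$ and to write $S=\zeta(z)/(\pi L)$. With $\vec n$ running over integer vectors,
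\begin{equation}
\zeta'(z)=\sum_{\vec n}\frac1{(\vec n^2-z)^2}=\frac1{z^2}+Z_2+2Z_3z+3Z_4z^2+\dots\;, \label{zeta}
\end{equation}
where $Z_j=\sum_{\vec n\ne0}|\vec n|^{-2j}$, so that $Z_2=16.532$, $Z_3=8.402$ and $Z_4=6.946$. Then $S'=L\zeta'/(4\pi^3)$ and $S''=L^3\zeta''/(16\pi^5)$.

As a check, let us first recover the one-loop result for $\alpha=0$. To this order $\Gamma=\cS$ and $c_2K\chi=rY$, and the enhanced part of $T$ is $-\frac32r^2RS'+3r^2R^2S_2$. The term linear in $t$ corresponds to $\Delta E=-4\pi T(2m)/(mL^3)$, with the mode $\vec k=0$, which contributes at order $L^{-6}$, left out. At threshold $r=2\pi\epsilon/m$ and $rR=\pi m\delta$, and we obtain
\begin{equation}
\Delta E_{\rm enhanced}=-\frac{3Z_3}{8\pi^2}\,m\delta^2+\frac{3Z_2}{mL^2}\left(\frac{\delta^2}{8}+\delta\epsilon\right). \label{oneloop}
\end{equation}
These are the three enhanced terms in Eq.~(18) of Bernard and Golterman (1996).\footnote{Golterman et al.\ (2005) quote the two $\delta^2$ terms with 5 in place of 3. I find the original value, which also follows from Eq.~(9) of the 1996 paper.} The $\delta^2/L^2$ term tests the last term in (\ref{Q}).

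We now turn to the full solution. Let $r_0=r(2m)$, and suppose that $r_0R>0$, as is the case at tree level in the quenched theory. Define
\begin{equation}
x=\frac{r_0RL}{4\pi^3}\;,
\end{equation}
which equals $\delta\,mL/(4\pi^2)$ at tree level. For $z$ in a compact set which avoids the poles of $\zeta$, we have $S=O(1/L)$ and $r=r_0+O(1/L^2)$, so that
\begin{equation}
D=1+x\zeta'(z)+O(1/L)\;. \label{Dscaled}
\end{equation}
This estimate and those below are uniform in $R$, as long as $R$, $K$ and $1/r_0$ stay bounded. They therefore cover the limit at fixed $x$ as well as the limit at fixed $\delta$, in which $x\to\infty$.

To locate the zeros of $1+x\zeta'$, put $z=\xi+iy$. Then
\begin{equation}
\Im\zeta'(z)=2y\sum_{\vec n}\frac{\vec n^2-\xi}{|\vec n^2-z|^4}\;.
\end{equation}
The sum is clearly positive for $\xi\le0$. It is also positive for $\xi=\frac12$, and for $0<\xi<\frac12$ with $|y|\ge1$. In these two cases the only negative term is $-\xi/|z|^4$. Because $|1-z|^2\le2|z|^2$, the six terms with $\vec n^2=1$ add up to at least $\frac32(1-\xi)/|z|^4$, which outweighs it. On the real axis, $\zeta'$ is positive. In none of these regions, therefore, does $\zeta'$ take a value in $(-\infty,0]$.

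Let $\cC$ be the boundary of the rectangle $-1\le\xi\le\frac12$, $|y|\le1$. The function $z^2(1+x\zeta')/(1+x)$ is analytic inside $\cC$, is continuous in $x$ for $0\le x\le\infty$, and never vanishes on $\cC$. Its number of zeros is thus the same as for $x=0$, namely two. For $x>0$ they cannot be real. We conclude that for every $0<x\le\infty$ the half-plane $\Re z\le\frac12$ contains exactly one conjugate pair of simple zeros, $z_x$ and $\bar z_x$, and that $\Re z_x>0$.

For small $x$, (\ref{zeta}) gives $z_x\approx i\sqrt x$. For $x\to\infty$, $z_x$ tends to a zero $z_\infty$ of $\zeta'$. The crossover takes place at $xZ_2\approx1$, or $\delta\,mL\approx2.4$. To find $z_\infty$, we use
\begin{equation}
\zeta'(z)\approx\frac1{z^2}+\frac6{(1-z)^2}+10.532+4.804\,z+2.837\,z^2\;.
\end{equation}
Since $Z_{j+1}-6\le\frac12(Z_j-6)$, the error is less than $0.04$ for $|z|\le\frac14$. The root is
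\begin{equation}
z_\infty=0.031+0.246\,i\;. \label{zinf}
\end{equation}
Near this point $|\zeta''|>100$, so the truncation moves the root by less than $0.001$.

Next, we transfer this result to $D$ itself, in a small disc $|q^2|\le q_0^2$ which does not shrink with $L$. By (\ref{Dscaled}) and Rouch\'e's theorem, at large $L$ there are two zeros of $z^2D$ inside $\cC$. There are no others with $\Re z\le\frac12$ and $|z|\le z_0$, for any fixed $z_0$. For $|z|>z_0$ we use Poisson's formula, with $\kappa=\sqrt{-q^2}$:
\begin{equation}
S=-\kappa+\sum_{\vec n\ne0}\frac{e^{-\kappa L|\vec n|}}{L|\vec n|}\;,\qquad
S'=\frac1{2\kappa}\sum_{\vec n}e^{-\kappa L|\vec n|}\;. \label{poisson}
\end{equation}
If $\Re z\le\frac12$ and $z_0$ is large, then $|\arg\kappa|\le\pi/3$, and the terms with $\vec n\ne0$ are as small as we like relative to the first. For small $q_0$, it follows that $\Re(rRS')>0$, while the rest of $D$ is $1+O(q_0)$. So $D$ has no zeros there. The same estimates show that $K_\pm S=1$ have one solution each in this half-plane, given by (\ref{luscher}).

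At fixed $\delta$ and large $L$, the four levels of lowest real part in the disc are therefore
\begin{equation}
\boxed{\;E_\pm=2m-\frac{4\pi K_\pm(2m)}{mL^3}+O(L^{-4})\;,\qquad
E_0=2m+\frac{4\pi^2z_\infty}{mL^2}+O(L^{-3})\;,\;} \label{levels}
\end{equation}
and the complex conjugate of $E_0$. All four tend to $2m$. The hairpin does enhance the shift of the complex pair, to order $1/L^2$, but the coefficient depends neither on $\delta$ nor on any other coupling.

It remains to find the correlation function. Let $\rho(t)$ be the contribution of these four levels to $C(t)$, divided by the free result $L^6e^{-2mt}/4m^2$. At fixed $\tau=4\pi^2t/(mL^2)$, (\ref{wall}) gives
\begin{equation}
\rho=-\oint_\cC\frac{dz}{2\pi i}\,e^{-z\tau}\left(-\frac1z+\frac{T}{\pi Lz^2}\right)\big(1+O(L^{-2})\big)\;. \label{contour}
\end{equation}
We thus need only the part of $\Gamma$ which grows like $L$.

On $\cC$ we have $S=O(1/L)$, $RS'=O(x)$ and $R^2S_2=O(Lx^2)$, and by compactness $|D|$ is bounded below by a constant times $1+x$. Let $e=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. From (\ref{hats}),
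\begin{align}
D_1&=-rR^2S_2+O(1+x)\;,\\
\hat\cS-\det\hat\cS\;\mathrm{adj}\,\hat K&=-RS'e+O(1/L)+J\big(R^2S_2\,e+O(1+x)\big)\;.
\end{align}
Inserting this into (\ref{Gamma}), and using $D-rRS'=1+O(1/L)$, we find
\begin{equation}
\hat\Gamma=R^2S_2\,\frac{D-rRS'}{D^2}\,Je+O(1)\;,\qquad
\Gamma=\frac{R^2S''}{4(1+x\zeta')^2}\,c_2^TJc_2+O(1)\;. \label{Gscaled}
\end{equation}
Because $cK=\hat K^Tc$ and $\str(JY)=0$, we have $\str(c_2K\chi)=r\str Y$ to all orders. With $r_0^2R^2S''=\pi Lx^2\zeta''$, this gives
\begin{equation}
\frac{T}{\pi L}=\frac34\,\frac{x^2\zeta''(z)}{(1+x\zeta'(z))^2}+O(1/L)\;. \label{Tscaled}
\end{equation}
An integration by parts turns (\ref{contour}) into
\begin{equation}
\rho=1+\frac{3x}{4}\oint_\cC\frac{dz}{2\pi i}\,\frac{(2+z\tau)\,e^{-z\tau}}{z^3\,(1+x\zeta'(z))}+O(1/L)\;.
\end{equation}
The integrand has simple poles at $0$, $z_x$ and $\bar z_x$, and we arrive at
\begin{equation}
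\boxed{\;\rho=\frac52+\frac32\,\Re\frac{(2+z_x\tau)\,e^{-z_x\tau}}{z_x^3\,\zeta''(z_x)}+O(1/L)\;.\;} \label{main}
\end{equation}
The couplings of the effective theory enter only through $x$. This result has a number of consequences.
\begin{itemize}
\item If we expand (\ref{Tscaled}) in $x$ before integrating, the coefficient of $-t$ in $\rho$ is
\begin{equation}
-\frac{4\pi^2}{mL^2}\left(\frac32Z_3\,x^2-3(2Z_5+Z_2Z_3)\,x^3+\dots\right).
\end{equation}
The first term is the $\delta^2L^0$ term of (\ref{oneloop}). Higher loops give $\delta^nL^{n-2}$, and so diverge ever more strongly. The summed expression (\ref{main}) has a finite limit for $x\to\infty$.

\item For small $x$, the function (\ref{main}) reduces to
\begin{equation}
\frac52-\frac32\cos\gamma t-\frac34\,\gamma t\sin\gamma t\;,\qquad
\gamma=\frac{4\pi^2\sqrt x}{mL^2}\approx2\pi\sqrt{\frac{\delta}{mL^3}}\;.
\end{equation}
The correlation function oscillates, with a frequency which is not analytic in $\delta$.

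\item The constant $\frac52$ is the sum of the weights (\ref{weights}). By (\ref{Gamma}), the residues at $E_\pm$ are those of ordinary one-channel theories, multiplied by these weights. Since $K_->K_+$ in (\ref{tree}), the term $\frac94e^{-(E_--2m)t}$ dominates $\rho$ for $t\to\infty$ at fixed large $L$. The true asymptotic shift thus has the form (\ref{luscher}). At lowest order it is $-1/(2f^2L^3)$, only $2/7$ of the value $-7/(4f^2L^3)$ in QCD. Because $\Re z_\infty$ is small and $E_+-E_-=O(L^{-3})$, this regime sets in only at very large times.

\item Higher partial waves do not change (\ref{main}). At fixed $z$, the elements of $S$ carry an extra factor $L^{-\ell-\ell'}$. The omitted part of $\cS$ is therefore $O(1/L)\,J_1J_2+O(L^{-3})$, while $\Gamma=O(L)\,J_1J_2+O(1)$. Any product which contains $J_1J_2$ twice has a closed index loop and vanishes. Hence $\Gamma$ changes only by $O(1/L)$ on $\cC$.
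\end{itemize}

\section{Partially Quenched Theories}

Let us add $N_s$ degenerate sea quarks (Bernard and Golterman (1994)), and denote the masses of valence--sea and sea--sea mesons by $M_{vs}$ and $M_{ss}$. Closed loops of valence and ghost indices still vanish. The valence propagator is again given by (\ref{prop}), where at lowest order (Golterman et al.\ (2005))
\begin{equation}
\alpha=\frac1{N_s}\;,\qquad R=\frac{M_{ss}^2-m^2}{N_s}+O(a^2)\;.
\end{equation}
The last term, with $a$ the lattice spacing, is present for mixed actions.

Below the thresholds $2M_{vs}$ and $2M_{ss}$, loops of mesons containing sea quarks are regular and can be included in the kernels. Equations (\ref{master}) and (\ref{qc}) then hold as they stand. If these thresholds lie above $2m$ and $r_0R>0$, so do (\ref{levels}) and (\ref{main}).

With a mixed action one can have $r_0R<0$ while these channels are closed. For $L\to\infty$ at real $\kappa>0$, (\ref{poisson}) turns the condition $D=0$ into
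\begin{equation}
2\kappa\left[(1+b\kappa)^2-rw\kappa^2\right]+rR=0\;.
\end{equation}
For small $R$ this has the simple root $\kappa=-\frac12r_0R\,(1+O(R))$. The theory then contains a spurious two-meson bound state. With the tree-level $r_0$, its binding energy is $\kappa^2/m=\pi^2\delta^2m/4$.

If the channels with sea quarks are open, but no three-meson channel is, they are added to (\ref{master}) as ordinary coupled channels. A valence--sea pair, summed over the sea flavor, transforms like $\Phi$. It couples to the valence states through $c^Tg$, where $g=(g_1,g_2)^T$ up to terms proportional to $J$. Let $K_{vs}$ be the $J$-independent part of its own $K$-matrix, and $S_{vs}$ its function (\ref{S}). Eliminating this channel adds $gg^T\theta$ to $U$, with $\theta=S_{vs}/(1-K_{vs}S_{vs})$. Thus (\ref{qc}) holds with
\begin{equation}
r\to r+g_1^2\theta\;,\qquad b\to b+g_1g_2\theta\;,\qquad w\to w+g_2^2\theta\;.
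\end{equation}
A pair of sea mesons carries no valence index, and contributes only to the terms proportional to $J$. It adds the physical two-pion levels of the sea to singlet correlation functions, and leaves $D$ unchanged.

Finally, take $N_s=2$, with identical valence and sea quarks. Acharya et al.\ (2019) proposed to study individual Wick contractions by applying L\"uscher's formula to the representations {\bf 84}, {\bf 20} and {\bf 15} of the SU(4) acting on two sea and two valence quarks. Draper and Sharpe (2021) found this plausible for the {\bf 20}. For the {\bf 15}, with $\lambda=1/(2f^2L^3)$, they obtained the normalized correlation function
\begin{equation}
1+\frac72\,\lambda t+\frac{11}{2}\,\frac{(\lambda t)^2}{2}+\dots\;, \label{DS}
\end{equation}
which is not an exponential. They concluded that this channel has no well-defined spectrum. We can now find its form to all orders.

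Here it is simplest to treat all quarks alike, so that $N=2$ in (\ref{algebra}). There is no double pole, so $\cS=S$, and each propagator carries the projector $1-J/2$. The nonsinglet states satisfy $\str(c\chi)=0$, and on them we may drop $J$ from (\ref{algebra})--(\ref{K}). Then $cc^T=\sigma+1$, and the projector on both mesons is $\Pi=1-c_2^Tc_2$. It obeys $c_2\Pi=0$ and $c_1\Pi=d$, where $d=c_1-c_2$.

Every invariant operator on these projected states is therefore a combination of $1$, $\tilde X=\Pi X\Pi$ and $\nu=d^Td$. From $dd^T=0$, $dX=-d$ and $X\Pi X=1-c_1^Tc_1$, we get
\begin{equation}
\nu^2=0\;,\qquad\tilde X\nu=\nu\tilde X=-\nu\;,\qquad\tilde X^2=1-\nu\;.
\end{equation}
This algebra is commutative. It contains the projectors $P_+=\frac12(1+\tilde X)-\frac14\nu$ and $P_-=1-P_+$, with $P_+\nu=0$. Writing $K=K_+P_++K_-P_-+v\,\nu$, we find
\begin{equation}
\Gamma=\frac{S\,P_+}{1-K_+S}+\frac{S\,P_-}{1-K_-S}+\frac{vS^2\,\nu}{(1-K_-S)^2}\;. \label{GDS}
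\end{equation}

The {\bf 84} and the {\bf 20} have $\nu=0$ and $\tilde X=\pm1$, so L\"uscher's formula holds for both of them to all orders. The {\bf 15} has $\langle\tilde X\rangle=-\frac12$ and $\langle\nu\rangle=\frac32$, and hence $\langle P_+\rangle=-\frac18$.

The last two terms of (\ref{GDS}) combine into $SP_-/(1-(K_-+v\nu)S)$. Their effect is to replace each level $E_k$ of the {\bf 20} by $E_k+\eta_k\nu$, where
\begin{equation}
v(E_k)=-\eta_k\,K_-\frac{d(K_-S)}{dE}\bigg|_{E_k}\;. \label{v}
\end{equation}
The factors $A$ and $B$ in (\ref{master}) lie in the same algebra. Since $\nu^2=0$, only their $P_-$ components multiply the double pole, and these are the factors of the {\bf 20}.

So let $C_{\bf 20}(t)=\sum_kA_ke^{-E_kt}$, and use operators of the same spatial form in all three channels. The levels in the elastic region then contribute
\begin{equation}
C_{\bf 15}(t)=-\frac18\,C_{\bf 84}(t)+\sum_kA_k\Big(\beta_k-\frac32\,\eta_kt\Big)e^{-E_kt}\;, \label{C15}
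\end{equation}
with constants $\beta_k$ that depend on the operators. The {\bf 15} has no levels of its own. Its $K$-matrix, $-\frac18K_++\frac98K_-+\frac32v$, can nevertheless be determined, because the slopes $\eta_k$ are independent of the operators and give $v$ through (\ref{v}).

At tree level, (\ref{Ktree}) gives $K_-=-K_+=\frac23v=m/(8\pi f^2)$ at threshold. To leading order in $1/L$, the normalized threshold contribution to (\ref{C15}) is then
\begin{equation}
-\frac18\,e^{-\lambda t}+\Big(\frac98+\frac94\,\lambda t\Big)e^{\lambda t}\;,
\end{equation}
whose expansion reproduces both coefficients in (\ref{DS}).

\section{Conclusion}

The derivation of L\"uscher's formula needs the two-particle loop to factorize on shell, and this remains true for a double pole if the mass is treated as a matrix. The two-meson levels of quenched and partially quenched theories are therefore fixed by a few infinite-volume functions which are regular at threshold. The loss of unitarity shows up in complex energies, negative weights and factors of $t$.

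The enhanced finite-volume corrections are the first terms of a series in $\delta\,mL$. Once this series is summed, the lowest levels approach $2m$ and their contribution to the correlation function has a finite large-volume limit. That limit is not the one of QCD, and the quenched approximation still does not yield the physical $I=0$ scattering length. The singularities of the quenched chiral limit are also untouched.

I have not treated moving frames, nondegenerate valence quarks or rooted staggered quarks, and I have made no comparison with lattice data. The step from (\ref{loop}) to (\ref{factor}) uses only the fact that the two mass matrices commute, so I expect it to be useful in those cases as well. The most accessible numerical test is probably (\ref{C15}), which requires no vacuum contraction and can be carried out on ordinary two-flavor ensembles.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
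\item N.R.~Acharya, F.-K.~Guo, U.-G.~Mei{\ss}ner and C.-Y.~Seng (2019), arXiv:1902.10290.
\item W.~Bardeen, A.~Duncan, E.~Eichten, N.~Isgur and H.~Thacker, Phys. Rev. {\bf D65} (2002) 014509.
\item C.~Bernard and M.~Golterman, Phys. Rev. {\bf D46} (1992) 853.
\item C.~Bernard and M.~Golterman, Phys. Rev. {\bf D49} (1994) 486.
\item C.~Bernard and M.~Golterman, Phys. Rev. {\bf D53} (1996) 476, hep-lat/9507004.
\item C.~Bernard and M.~Golterman (2013), arXiv:1304.1948.
\item J.~Cardy, J. Phys. {\bf A46} (2013) 494001.
\item J.-W.~Chen, D.~O'Connell, R.~Van de Water and A.~Walker-Loud, Phys. Rev. {\bf D73} (2006) 074510, hep-lat/0510024.
\item P.H.~Damgaard and K.~Splittorff, Phys. Rev. {\bf D62} (2000) 054509.
\item Z.T.~Draper and S.R.~Sharpe (2021), arXiv:2107.09742.
\item M.~Golterman, {\it Connections Between Lattice Gauge Theory and Chiral Perturbation Theory} (1997), hep-ph/9710468.
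\item M.~Golterman, T.~Izubuchi and Y.~Shamir, Phys. Rev. {\bf D71} (2005) 114508, hep-lat/0504013.
\item M.T.~Hansen and S.R.~Sharpe, Phys. Rev. {\bf D86} (2012) 016007.
\item C.H.~Kim, C.T.~Sachrajda and S.R.~Sharpe, Nucl. Phys. {\bf B727} (2005) 218.
\item C.-J.D.~Lin, G.~Martinelli, E.~Pallante, C.T.~Sachrajda and G.~Villadoro, Phys. Lett. {\bf B553} (2003) 229; Phys. Lett. {\bf B581} (2004) 207, hep-lat/0308014.
\item M.~L\"uscher, Comm. Math. Phys. {\bf 104} (1986) 177; {\bf 105} (1986) 153.
\item A.~Morel, J. Physique {\bf 48} (1987) 1111.
\item S.R.~Sharpe, R.~Gupta and G.W.~Kilcup, Nucl. Phys. {\bf B383} (1992) 309.
\item A.D.M.~Valois, M.~Dai, A.~El-Khadra, E.~G\'amiz, S.~Lahert and R.~Merino (2026), arXiv:2603.28967.
\end{list}
\end{document}
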